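# Interface modes in mirror-symmetric waveguides: large perturbations and the no-fold conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu, Lin, Xie and Zhang proved that a weakly dimerized waveguide with a sharp interface has a bound state near a Dirac point, under several spectral hypotheses. We prove existence and uniqueness without a smallness assumption, under a condition on three eigenvalues of one bounded cell. The proof works in any dimension and for bounded measurable coefficients. For convex obstacles we prove their non-degeneracy hypothesis. We also settle their conjecture that the no-fold condition can be dropped: it holds for convex obstacles with two mirror symmetries and is false in general.

## 1. Introduction

### 1.1 The model

We use the model of [1] with all lengths doubled, so that eigenvalues are divided by 4. The strip $\mathbb R\times(-\frac12,\frac12)$ has Neumann walls. The obstacle $D$ is a smooth simply connected domain with $\overline D\subset(-\frac12,\frac12)^2$, symmetric under $x\mapsto -x$.

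Call $\delta$ *admissible* if $K_\delta=\overline D+(\frac12+\delta,0)$ lies in the open square $S=(0,1)\times(-\frac12,\frac12)$. Let $H_\delta$ be $-\Delta$ with Dirichlet conditions on copies of $D$ placed at
$$x=\dots,\ -\tfrac52+\delta,\ -\tfrac32-\delta,\ -\tfrac12+\delta,\ \tfrac12+\delta,\ \tfrac32-\delta,\ \tfrac52+\delta,\ \dots$$

For $I,J\in\{N,D\}$, let $\lambda_1^{IJ}\le\lambda_2^{IJ}\le\cdots$ be the eigenvalues of $S\setminus K_\delta$ with the Neumann or Dirichlet condition $I$ at $x=0$ and $J$ at $x=1$. Put
$$a=\min(\lambda_1^{ND},\lambda_1^{DN}),\quad b=\max(\lambda_1^{ND},\lambda_1^{DN}),\quad \nu=\lambda_2^{NN},\quad E=\min(\nu,\lambda_1^{DD}).\tag{1.1}$$
These numbers depend continuously on $\delta$. The Dirac energy is the lowest antiperiodic eigenvalue over two spacings, $\lambda_*=a(0)=b(0)$.

### 1.2 Previous results

Qiu, Lin, Xie and Zhang [1, Theorem 1.11] proved that, for sufficiently small $\delta\neq0$, $H_\delta$ has exactly one eigenvalue in a window of width $O(|\delta|)$ around $\lambda_*$. They assume that:

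- the first band is simple and analytic, its slope at the Dirac point is positive, and $\lambda_*$ is not an eigenvalue of $H_0$ (Assumption 1.1(1)–(3));
- the *no-fold condition* holds (Assumption 1.1(4));
- $D$ is star-shaped and $\lambda_*$ avoids certain singular values;
- a constant $t_*$ is nonzero. By [1, Theorem 3.6 and its proof], this means that $b-a$ grows linearly in $|\delta|$.

They conjecture that the no-fold condition is not needed [1, Remark 1.4].

For a related model without that condition, Qiu and Zhang [2] construct a mode that is either a resonance or an embedded eigenvalue, according to whether certain couplings vanish. Their theorem does not decide which case occurs. Resonant behaviour had been conjectured for honeycomb structures in [3].

Later results on sharp interfaces near Dirac points, such as [4, 5], also concern small perturbations. Theorems without a small parameter are known for ordinary differential operators [6, 7, 8]. Large dislocations have been treated for resonator chains in a high-contrast limit [9]. I know of no earlier result for $H_\delta$ beyond small $\delta$.

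### 1.3 New results

**Theorem 1.** Let $D$ be any obstacle and $\delta$ any admissible displacement.

(a) $H_\delta$ has at most one eigenvalue below $E$, counting multiplicity and including embedded eigenvalues.

(b) Suppose $b<\nu$. Then this eigenvalue $\lambda^\star$ exists if and only if $a<b$. In that case $(a,b)$ is a spectral gap of both periodic media, $\lambda^\star\in(a,b)$, and the eigenfunction decays exponentially.

(c) If $\lambda_*<\nu(0)$, then $b<\nu$ for small $\delta$, and $\lambda^\star=\lambda_*+O(\delta^2)$.

This contains the theorem of [1]. Indeed, the $NN$ eigenfunctions extend to 2-periodic solutions, and Assumption 1.1(4) places the second 2-periodic eigenvalue above $\lambda_*$. Hence it implies $\lambda_*<\nu(0)$. Theorem 4 below extends (a) and (b) to any dimension and to rough coefficients, and also treats higher gaps and two different media.

**Theorem 2.** Let $D$ be convex.

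(a) We have $a<b$ for every admissible $\delta\ne0$, and $t_*\neq0$.

(b) If $D$ lies in a disc of radius $1/32$, then $b<\pi^2\le\nu$ for every admissible $\delta$. So the interface mode exists for **every** admissible $\delta\neq0$.

(c) Suppose $D$, of any size, is also symmetric under $y\mapsto-y$. There is $\varepsilon>0$ such that, for all small $\delta\ne0$, $H_\delta$ has exactly one eigenvalue below $\lambda_*+\varepsilon$. It is simple and equals $\lambda_*+O(\delta^2)$, and its eigenfunction decays exponentially.

Part (c) has no spectral hypothesis. It proves the conjecture of [1] for this class, which includes all centred discs and axis-parallel ellipses.

**Theorem 3.** The conjecture is false in general. There is an analytic family of strictly convex obstacles $D_\kappa$, for small $\kappa$, with centroid at the origin, which satisfy every hypothesis of [1, Theorem 1.11] except the no-fold condition and have the following properties.

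(a) $D_0$ is doubly symmetric, and its interface eigenvalue is embedded in the essential spectrum for small $\delta\neq0$.

(b) For each small $\kappa\ne0$ there is $\varepsilon>0$ such that $H_\delta$ has no eigenvalue in $(\lambda_*-\varepsilon,\lambda_*+\varepsilon)$ when $0<|\delta|<\varepsilon$.

The constant $1/32$ is not optimized. Theorem 3 proves absence of eigenvalues; we do not construct a resonance.

**Tools taken from elsewhere.** We use Friedlander's index formula [10] and Dirichlet-to-Neumann operators of periodic half-guides [11]. Formula (3.2) is the geometric-mean formula for ladder networks [12], applied here to an indefinite cell. Monotonicity of the impedance is the main tool in one dimension [7, 8]. Section 4 uses polarization [13], a reflection argument as in [14], and the classical device of testing with a derivative of an eigenfunction. Formula (6.2) is Rice's crack-tip integral [15].

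## 2. The general theorem

Fix a bounded Lipschitz domain $\omega\subset\mathbb R^{d-1}$ and a closed, possibly empty, set $\Sigma\subset\partial\omega$. A *cell* $C$ consists of:

- a compact set $K\subset(0,1)\times\overline\omega$ whose complement in $(0,1)\times\omega$ is connected;
- a real symmetric matrix field $\mathsf a$ and a weight $\varrho$, both measurable, bounded and uniformly positive.

Let $V$ be the closure in $H^1((0,1)\times\omega)$ of the smooth functions that vanish near $K\cup([0,1]\times\Sigma)$. On $V$ put
$$q_\lambda(u,v)=\int \mathsf a\nabla u\cdot\nabla v-\lambda\varrho uv .$$
The ends $x=0$ and $x=1$ are the faces of *type* 0 and 1. Define $\lambda_k^{IJ}$ as before.

Ground states are simple and strictly positive by Harnack's inequality. By reflection they are also positive on their Neumann faces. Hence
$$\lambda_1^{NN}<\lambda_1^{ND},\ \lambda_1^{DN}<\lambda_1^{DD}.\tag{2.1}$$

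Repeated reflection of $C$ in its faces generates a 2-periodic guide. Given a second cell $\tilde C$, place $C$ on $(0,1)$ and reflect it repeatedly to the right. Translate $\tilde C$ to $(-1,0)$ and reflect it repeatedly to the left. The resulting form defines a self-adjoint operator $H(\tilde C,C)$. For the cell $S\setminus K_\delta$ we have $H(C,C)=H_\delta$.

**Theorem 4.**

(i) Suppose that for some $k\ge1$ the numbers $a=\lambda_k^{ND}$ and $b=\lambda_k^{DN}$ satisfy
$$\max(\lambda_k^{NN},\lambda_{k-1}^{DD})<a<b<\min(\lambda_{k+1}^{NN},\lambda_k^{DD}),\tag{2.2}$$
where $\lambda_0^{DD}=-\infty$. Then $(a,b)$ is a spectral gap of the guide generated by $C$.

Let $\tilde C$ satisfy the same condition for some index, with $(\tilde a,\tilde b)\supset(a,b)$; for example, $\tilde C=C$. Then $H(\tilde C,C)$ has exactly one eigenvalue in $(a,b)$. It is simple, and its eigenfunction decays exponentially.

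(ii) For any cell, with the notation (1.1), $H(C,C)$ has at most one eigenvalue below $E$, counting multiplicity. Any such eigenvalue lies in $(a,b)$.

Reflecting the whole structure exchanges $ND$ and $DN$. For $k=1$, (2.1) reduces (2.2) to $a<b<\nu$. So Theorem 4 implies Theorem 1(a) and (b).

### The Dirichlet-to-Neumann operator of a cell

Let $X$ be the trace space of $V$ on a face. It depends only on $\omega$ and $\Sigma$. Spaces are real except when we discuss Bloch waves. For a symmetric operator $A$ from a Hilbert space to its dual, write $A[f]=\langle Af,f\rangle$, and let $\operatorname{ind}A$ be the maximal dimension of a subspace on which this form is negative definite.

Suppose $\lambda$ is not a $DD$ eigenvalue. Let $P(f,h)$ be the solution in the cell with traces $f$ and $h$ on faces 0 and 1. The form $q_\lambda[P(f,h)]$ defines
$$Q(\lambda)=\begin{pmatrix}A_0&-B\\-B^*&A_1\end{pmatrix}:X^2\to (X')^2 .$$
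It is analytic in $\lambda$, and $\partial_\lambda Q[v]=-\int\varrho|Pv|^2$.

The operators $Q,A_0,A_1$ are coercive up to compact terms. The operator $B$ is compact, because $h\mapsto P(0,h)|_{x<1/2}$ is compact into $H^1$ by the Caccioppoli inequality and Rellich's theorem.

The space $V$ is the $q_\lambda$-orthogonal direct sum of the range of $P$ and the functions with zero traces. Thus, if $n^{IJ}$ counts the eigenvalues below $\lambda$,
$$\operatorname{ind}Q=n^{NN}-n^{DD},\qquad \operatorname{ind}A_0=n^{ND}-n^{DD},\qquad \operatorname{ind}A_1=n^{DN}-n^{DD}.\tag{2.3}$$
The three kernels consist of the traces of $NN$, $ND$ and $DN$ eigenfunctions, respectively.

A solution in a periodic guide or half-guide is determined by its traces $f_n$ on successive faces. At interior faces they satisfy
$$2A_0f_n=B(f_{n-1}+f_{n+1})\ \ \text{(type 0)},\qquad 2A_1f_n=B^*(f_{n-1}+f_{n+1})\ \ \text{(type 1)}.\tag{2.4}$$
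The solution lies in $H^1$ exactly when $(f_n)\in\ell^2(X)$. Substituting Bloch waves in (2.4) shows that $\lambda$ is in the spectrum of the periodic guide exactly when
$$Q_c=\begin{pmatrix}A_0&-cB\\-cB^*&A_1\end{pmatrix}$$
has a kernel for some $c\in[-1,1]$. The Floquet multiplier is $e^{2i\vartheta}$, where $c=\cos\vartheta$.

## 3. Proof of Theorem 4

### 3.1 Part (i)

By (2.2), (2.3) and $\lambda_j^{NN}\le\lambda_j^{ND},\lambda_j^{DN}\le\lambda_j^{DD}$, the following holds on $(a,b)$:
$$Q,\ A_0,\ A_1\ \text{are invertible, with indices }1,\ 1,\ 0.\tag{3.1}$$
Moreover, $Q$ is analytic and invertible on $[a,b]$, and $A_0(b)$ and $A_1(a)$ are invertible. Steps 1–3 use only (3.1), for both cells.

**Step 1: the gap.** For $|c|\le1$, the Schur complement $A_0-c^2BA_1^{-1}B^*$ lies between its values at $c=1$ and $c=0$. Both are invertible of index one. By min–max, so is every intermediate one. Thus $Q_c$ is invertible, and $(a,b)$ contains no spectrum of the periodic guide. The endpoints are antiperiodic eigenvalues.

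**Step 2: the half-guide.** Put $F=A_1-B^*A_0^{-1}B$. It is invertible, and $\operatorname{ind}F=\operatorname{ind}Q-\operatorname{ind}A_0=0$. So $A_1^{-1}F$ is positive and invertible for the inner product defined by $A_1$. Let
$$T=(A_1^{-1}F)^{1/2},\qquad Z=(1-T)(1+T)^{-1}.$$
Then $\|Z\|<1$ in that inner product.

Consider the half-guide that starts at a face of type 1, with trace $h$. Put $h_j=Z^jh$ on the faces of type 1, and $\frac12A_0^{-1}B(h_j+h_{j+1})$ on the faces between them. The identity $4Z=(1-T^2)(1+Z)^2$ shows that (2.4) holds. This solution decays exponentially.

It is the only $H^1$ solution with trace $h$. Indeed, a solution with zero trace extends by odd reflection to an $H^1$ solution in the periodic guide, and so vanishes by Step 1.

The outward flux of the solution is $A_1h-\frac12B^*A_0^{-1}B(1+Z)h=\Lambda h$, where
$$\Lambda=A_1T.\tag{3.2}$$
Thus $\Lambda$ is positive, invertible and analytic in $\lambda$. By Green's formula, $\partial_\lambda\Lambda[h]$ is minus the squared weighted $L^2$ norm of the solution, so $\Lambda$ decreases. The Cauchy–Schwarz inequality for $A_1$ gives
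$$\Lambda[h]^2\le A_1[h]\,F[h],\qquad \Lambda^{-1}[\xi]^2\le A_1^{-1}[\xi]\,F^{-1}[\xi].\tag{3.3}$$

**Step 3: at most one eigenvalue.** Both half-guides $x<0$ and $x>1$ start at a face of type 1. So the eigenspace of $H(\tilde C,C)$ at $\lambda$ is isomorphic to the kernel of
$$M=Q+L,\qquad L=\operatorname{diag}(\tilde\Lambda,\Lambda).$$
Since $M\ge Q$, the second min–max value of $M$ is positive. Hence $M$ has a kernel exactly when the continuous function $m(\lambda)=\inf_{\|v\|=1}M[v]$ vanishes, and the kernel is then one-dimensional.

For each $v\ne0$, $M[v]$ is strictly decreasing in $\lambda$. So $m$ has at most one zero. It remains to show that $m$ changes sign.

**Step 4: $m<0$ near $b$.** Take $0\ne h\in\ker A_1(b)$. Since $F$ is bounded near $b$, (3.3) gives $\Lambda[h]\to0$ as $\lambda\uparrow b$. Since $Q(b)$ is invertible, there is $f$ with $\langle B(b)h,f\rangle=1$. By monotonicity, $\tilde\Lambda[f]$ stays bounded. Therefore
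$$\limsup_{\lambda\uparrow b}M[(tf,h)]\le-2t+O(t^2),$$
which is negative for small $t>0$.

**Step 5: $m>0$ near $a$.** Take $0\neq f\in\ker A_0(a)$. Then $Q(a)(f,0)=(0,\xi)$ for some $\xi$. The lower right block of $Q^{-1}$ is $F^{-1}$, so
$$F^{-1}[\xi]=Q^{-1}[(0,\xi)]\longrightarrow\langle(0,\xi),(f,0)\rangle=0\qquad(\lambda\downarrow a).$$
By (3.3), $\Lambda^{-1}[\xi]\to0$.

Choose $\zeta\in X'$ with $\langle\zeta,f\rangle=-1$. By monotonicity, $\tilde\Lambda^{-1}[\zeta]$ stays bounded. For $g=(t\zeta,\xi)$ we obtain
$$\limsup_{\lambda\downarrow a}\,(Q^{-1}+L^{-1})[g]\le-2t+O(t^2).$$
Fix a small $t>0$ and take $\lambda$ near $a$. Then $r:=-Q^{-1}[g]>L^{-1}[g]>0$.

The vector $Q^{-1}g$ is negative for $Q$. As $\operatorname{ind}Q=1$, the form $Q$ is nonnegative on the $Q$-orthogonal complement of this vector. Hence, for all $v$,
$$Q[v]\ge-\frac{\langle g,v\rangle^2}{r}\ge-\frac{L^{-1}[g]}{r}\,L[v].$$
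So $M\ge(1-L^{-1}[g]/r)L$, and $m>0$. This proves (i).

### 3.2 Scalar channels

A *channel* is a pair of nonzero vectors $e_0,e_1\in X$ with real numbers $c_0,c_1$ such that
$$A_0e_0=c_0Be_1,\qquad A_1e_1=c_1B^*e_0.\tag{3.4}$$
Let $(f_n)_{n\ge0}$ be the traces of an $H^1$ solution in a half-guide. Define their *projections* by $s_n=\langle Be_1,f_n\rangle$ on faces of type 0, and $s_n=\langle B^*e_0,f_n\rangle$ on faces of type 1.

**Lemma 5.** If $0\le c_0c_1\le1$, all $s_n$ vanish. In every case $|s_{n+2}|\le|s_n|$. If the initial face has type 0, then $\sigma:=\langle A_0f_0-Bf_1,e_0\rangle=c_0s_0-s_1$ satisfies
$$c_1\sigma^2=c_0(c_0c_1-1)s_0^2.\tag{3.5}$$
For an initial face of type 1, exchange the two types and replace $B$ by $B^*$.

*Proof.* Pairing (2.4) with $e_0$ or $e_1$ gives $s_{n-1}+s_{n+1}=2c_is_n$ at faces of type $i$. The two-step transfer matrix has determinant 1 and trace $4c_0c_1-2$. If $0\le c_0c_1\le1$, its eigenvalues have modulus one, so $s\in\ell^2$ forces $s=0$.

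If $s\ne0$, then $s_{n+2}=zs_n$ with $0<|z|<1$. The recurrence gives $(1+z)^2=4c_0c_1z$ and $\sigma=c_0\frac{1-z}{1+z}s_0$. These imply (3.5). ∎

### 3.3 Part (ii)

We may assume $a=\lambda_1^{ND}$. On $(a,\min(b,E))$ condition (3.1) holds, so Steps 1–3 give at most one eigenvalue there.

Let $u$ be an $H^1$ solution for some other $\lambda<E$. We show that $u=0$. Note that the energies $q_\lambda[u]$ of the individual cells sum to zero.

If $\lambda\le\lambda_1^{NN}$, every cell energy is nonnegative, hence zero. So $u$ is a multiple of the $NN$ ground state in each cell. By continuity the multiple is constant along each half-guide, and therefore $u=0$.

If $\lambda_1^{NN}<\lambda<E$, then $Q$ is invertible of index one. There is a channel with $0\le c_0c_1<1$, as follows.

- If $\lambda<a$ or $\lambda>b$, then $Q_0$ is invertible of index 0 or 2. So $Q_c$ has a kernel vector $(e_0,e_1)$ for some $c\in(0,1)$. Take $c_0=c_1=c$.
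- If $\lambda=a<b$, take $0\ne e_0\in\ker A_0$, $e_1=A_1^{-1}B^*e_0$ and $(c_0,c_1)=(0,1)$. The case $\lambda=b>a$ is symmetric.
- If $\lambda=a=b$, take $0\ne e_i\in\ker A_i$ and $c_0=c_1=0$.

In each case both vectors are nonzero, because $Q$ is invertible. On the plane $\Pi$ spanned by $(e_0,0)$ and $(0,e_1)$, the form $Q$ has matrix
$$\langle Be_1,e_0\rangle\begin{pmatrix}c_0&-1\\-1&c_1\end{pmatrix}.$$
A nondegenerate form of index one cannot vanish on a plane. So this matrix is nonzero and indefinite. Consequently $Q$ is positive definite on the $Q$-orthogonal complement of $\Pi$.

By Lemma 5, all projections of $u$ vanish on both half-guides. By (3.4), the pair of traces of $u$ in each cell is then $Q$-orthogonal to $\Pi$. Since the energies sum to zero, all traces vanish, and $u=0$. ∎

## 4. Convex obstacles: proof of Theorem 2

A superscript star on a function or set denotes reflection in $x=\frac12$.

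### 4.1 Part (a)

By symmetry, assume $\delta>0$. Each point of $K_\delta$ in the left half of $S$ has its mirror image in $K_\delta$. Let $\psi\ge0$ be the $DN$ ground state, extended by zero. Put
$$\hat\psi=\max(\psi,\psi^*)\ \text{ for }x<\tfrac12,\qquad \hat\psi=\min(\psi,\psi^*)\ \text{ for }x>\tfrac12 .$$
This function has the same Rayleigh quotient as $\psi$, and it vanishes on $K_\delta$ and at $x=1$. So $\lambda_1^{ND}\le\lambda_1^{DN}$.

If equality held, $\hat\psi$ would be an eigenfunction. It equals $\psi$ on the nonempty open set $\operatorname{int}K_\delta^*\setminus K_\delta$, hence everywhere by analyticity. Then $\psi$ would vanish on its Neumann face, which is impossible. Thus $a<b$.

Now let $\delta=0$, and let $\phi>0$ be the $ND$ ground state. The function $\phi-\phi^*$ vanishes on the obstacle and at $x=\frac12$, and is positive at $x=0$. Since $\lambda_*<\lambda_1^{DD}$, the maximum principle gives
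$$\phi>\phi^*\quad\text{in the left half of the cell.}\tag{4.1}$$
Let $n$ be the normal pointing out of the obstacle. By Hopf's lemma, $\partial_n\phi>\partial_n\phi^*>0$ on the left half of its boundary, where $n_x\le0$. With $\|\phi\|=1$, Hadamard's formula gives
$$\partial_\delta\lambda_1^{ND}\big|_{\delta=0}=\int_{\partial K_0}|\partial_n\phi|^2n_x<0.$$
As $\lambda_1^{DN}(\delta)=\lambda_1^{ND}(-\delta)$, the splitting is linear, so $t_*\ne0$.

### 4.2 Part (b)

The second Neumann eigenvalue of $S$ is $\pi^2$, so $\nu\ge\pi^2$.

Let $r$ be the distance to the centre of the disc containing $K_\delta$. Put $l=\log 8$ and $\chi=\min(1,l^{-1}\log_+(32r))$. Then
$$\int_{\mathbb R^2}|\nabla\chi|^2=\frac{2\pi}{l}<3.03,\qquad \int_{\mathbb R^2}(1-\chi^2)=\frac{\pi}{16}\Big(\frac1l-\frac{63}{128\,l^2}\Big)<0.073 .$$
Use the test functions $u_0\chi$ with $u_0=\cos\frac{\pi x}2$ and $u_0=\sin\frac{\pi x}2$. Integration by parts shows that each has Rayleigh quotient
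$$\frac{\pi^2}4+\frac{\int_Su_0^2|\nabla\chi|^2}{\int_Su_0^2\chi^2}<\frac{\pi^2}4+\frac{3.03}{0.427}<9.6<\pi^2 .$$
So $b<\pi^2$, and part (a) and Theorem 1(b) apply.

### 4.3 Part (c)

Split the problem into functions even and odd in $y$. Each part is described by a cell with $\omega=(0,\frac12)$, with $\Sigma=\emptyset$ or $\Sigma=\{0\}$ respectively. Ground states of the full cell are simple and even. So the even cell has the same first eigenvalues as the full cell, while $a^{\rm odd}>a$. Also $E^{\rm odd}\ge E^{\rm even}$ by min–max.

**Lemma 6.** For every admissible $\delta$, $\nu^{\rm even}>a$.

*Proof.* Suppose $\mu:=\nu^{\rm even}\le a$. Let $v$ be a corresponding eigenfunction on the upper half $U$ of the cell. The domain $U$ is a Jordan domain, and $v$ is smooth up to its boundary by reflection. By Courant's theorem, $\{v>0\}$ and $\{v<0\}$ are connected.

The positive and negative parts of $v$ have Rayleigh quotient $\mu$. If one of them vanished on an end face, it would be an $ND$ or $DN$ ground state, hence strictly positive in $U$. This is impossible, so $v$ takes both signs on each end face.

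Call a boundary point positive or negative if it is the endpoint of an arc in $\{v>0\}$ or $\{v<0\}$, respectively. By the Jordan curve theorem, no four distinct boundary points have alternating signs in cyclic order.

Choose two points of opposite signs on each end face. Replacing $v$ by $-v$ if necessary, assume that the lower point on the left face is positive. Then the lower point on the right face is positive too. It follows that the bottom of $U$, including the obstacle boundary, has no negative point.

Hence $v_y=n_y\partial_nv\ge0$ on the upper obstacle boundary. Also $v_y=0$ on the horizontal sides, $\partial_xv_y=0$ on the end faces, and $v_y<0$ somewhere on the left face. So $h=\max(-v_y,0)$ is nonzero, vanishes on the top and bottom of $U$, and satisfies
$$\|\nabla h\|^2=\mu\|h\|^2,\qquad \|h_y\|^2\ge4\pi^2\|h\|^2 .$$
The inequality holds because the vertical sections of $U$ are intervals $(g(x),\frac12)$ of length at most $\frac12$.

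Let $h^\#(x,\cdot)$ be the symmetric decreasing rearrangement of $h(x,\cdot)$. Put $\hat h(x,y)=h^\#(x,\frac14-\frac y2)$ for $0<y<\frac12$. Then $\hat h$ vanishes for $y\le g(x)$, and
$$\|\hat h\|=\|h\|,\qquad\|\hat h_x\|\le\|h_x\|,\qquad\|\hat h_y\|\le\tfrac12\|h_y\|.$$
The first inequality follows from the $L^2$ contractivity of rearrangement, applied to difference quotients. The second is the one-dimensional Pólya–Szegő inequality. Therefore $\lambda_1^{NN}\le\mu-3\pi^2$.

On the other hand, multiply the $NN$ ground state by $\cos\frac{\pi x}2$ and by $\sin\frac{\pi x}2$, and add the two energies. This gives $a\le\lambda_1^{NN}+\pi^2/4<\mu$, a contradiction. ∎

Choose $\varepsilon>0$ such that $\lambda_*+2\varepsilon<\min(E^{\rm even},a^{\rm odd})$ at $\delta=0$. For small $\delta\ne0$, Theorem 4 and part (a) give exactly one even eigenvalue below $\lambda_*+\varepsilon$, and no odd one. The estimate $O(\delta^2)$ follows from Proposition 7 below, applied to the even cell. ∎

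## 5. Small displacements

In this section the cell is $S\setminus K_\delta$ or its even part. We also allow the obstacle to be a symmetric slit.

Choose $\chi\in C_c^\infty(0,1)$ equal to 1 near the projection of $K_0$ on the $x$-axis. Pulling back by $x\mapsto x+\delta\chi(x)$ shows that $Q$ is analytic in $(\delta,\lambda)$. A dot denotes $\partial_\delta$ at $(0,\lambda_*)$. For $u=P\mathbf f$ and $v=P\mathbf h$,
$$\langle\dot Q\mathbf f,\mathbf h\rangle=\int\chi'(x)\,(u_yv_y-u_xv_x-\lambda_*uv).\tag{5.1}$$
Reflection gives $A_1(\delta)=A_0(-\delta)$ and $B^*(\delta)=B(-\delta)$.

At $(0,\lambda_*)$ write $\mathcal A=A_0=A_1$ and $\mathcal B=B=B^*$. Then $\mathcal A\ge0$, and its kernel is spanned by the trace $e>0$ of $\phi$ on face 0. By Hopf's lemma, $\mathcal B[e]=-\int_{x=1}\phi_x\,e>0$. Rescale $\phi$ so that $\mathcal B[e]=1$.

On $Y=\{f:\langle\mathcal Be,f\rangle=0\}$, the form $\mathcal A$ is coercive and $\mathcal B$ is compact. So $Y$ has an $\mathcal A$-orthonormal basis with $\mathcal Bw^{(i)}=\beta_i\mathcal Aw^{(i)}$ and $\beta_i\to0$.

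The form $Q$ is equivalent to $(\mathcal A-\mathcal B)\oplus(\mathcal A+\mathcal B)$. Its index is therefore $1+\#\{i:|\beta_i|>1\}$, and its nullity is $\#\{i:|\beta_i|=1\}$. We consider two cases.

- **Case I:** $\lambda_*<\lambda_2^{NN}$. Then all $|\beta_i|<1$.
- **Case II:** $\lambda_2^{NN}<\lambda_*<\lambda_3^{NN}$. Then exactly one basis vector $w$ satisfies $\mathcal Aw=c_*\mathcal Bw$ with $0<|c_*|<1$. All the others have $|\beta_i|<1$.

In Case II, $w$ describes an extra propagating wave. Define
$$\Phi=\langle\dot A_0w,e\rangle^2+\langle\dot Bw,e\rangle^2.$$

**Proposition 7.** In either case, suppose $H_\delta$ has eigenvalues $\lambda\to\lambda_*$ along a sequence of nonzero $\delta\to0$. Then $\lambda=\lambda_*+O(\delta^2)$. In Case II, moreover, $\Phi=0$.

*Proof.* It suffices to prove the claims along a subsequence of any given such sequence.

**Step 1: two channels.** The map $(f,t)\mapsto\mathcal Af-t\mathcal Be$ is an isomorphism $Y\times\mathbb R\to X'$. By the implicit function theorem, (3.4) has a unique analytic solution $(e_0,e_1,c_0,c_1)$ near $(e,e,0,0)$ with $e_i\in e+Y$. By uniqueness,
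$$e_1(\delta,\lambda)=e_0(-\delta,\lambda),\qquad c_1(\delta,\lambda)=c_0(-\delta,\lambda).$$
Differentiating (3.4) in $\lambda$ and pairing with $e$ gives $\partial_\lambda c_0(0,\lambda_*)=-\|\phi\|^2\neq0$.

In Case II, the kernel of $Q_{c_*}$ at $(0,\lambda_*)$ is spanned by $(w,w)$, and $\partial_cQ_c[(w,w)]=-2\mathcal B[w]\neq0$. So there is a second analytic channel
$$A_0w_0=cBw_1,\qquad A_1w_1=cB^*w_0,$$
near $(w,w,c_*)$, normalized by $\langle\mathcal Aw,w_0+w_1\rangle=2$. Again $w_1(\delta,\lambda)=w_0(-\delta,\lambda)$, and $c$ is even in $\delta$. Differentiating in $\delta$ and pairing with $e$ gives
$$\langle\dot A_0w,e\rangle=c_*\langle\dot Bw,e\rangle-c_*\langle\mathcal Be,\dot w_0\rangle.\tag{5.2}$$

**Step 2: the limit of the eigenfunctions.** Let $f_n$ be the trace of the eigenfunction at $x=n$, normalized by $\sup_n\|f_n\|=1$. The interface condition is
$$g:=A_0f_0-Bf_1=-(A_1f_0-B^*f_{-1}).\tag{5.3}$$
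Together with (2.4), it gives $2\mathcal Af_n-\mathcal B(f_{n-1}+f_{n+1})\to0$ uniformly in $n$.

Let $p_n$ be the component of $f_n$ in the closed span of the basis vectors with $|\beta_i|<1$. Let $\beta<1$ be the largest of these $|\beta_i|$. Then
$$\sup_n\|p_n\|_{\mathcal A}\le\beta\sup_n\|p_n\|_{\mathcal A}+o(1),$$
so $p_n\to0$ uniformly. In Case II, the projections on the second channel vanish by Lemma 5, so the $w$-component also tends to zero uniformly.

Thus $f_n=s_ne+o(1)$ uniformly on each half-guide, where $s_n$ is the projection on the first channel. By Lemma 5, $|s_n|$ is largest at some $|n|\le1$. Passing to a subsequence and using (5.3), we obtain
$$f_0\to\alpha_0e,\qquad f_{\pm1}\to\pm\alpha_1e,\qquad g\to-\alpha_1\mathcal Be,\qquad(\alpha_0,\alpha_1)\ne(0,0).$$
In particular the projections are nonzero. Since $c_0c_1\to0$, Lemma 5 forces $c_0c_1<0$.

**Step 3: the eigenvalue.** Put
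$$s_+=\langle Be_1,f_0\rangle,\quad s_-=\langle B^*e_0,f_0\rangle,\quad\sigma_+=\langle g,e_0\rangle,\quad\sigma_-=-\langle g,e_1\rangle.$$
Applying (3.5) on both sides gives
$$c_1\sigma_+^2=c_0(c_0c_1-1)s_+^2,\qquad c_0\sigma_-^2=c_1(c_0c_1-1)s_-^2 .$$
Multiply these, cancel $c_0c_1$ and pass to the limit. This gives $\alpha_1^4=\alpha_0^4$, so both numbers are nonzero.

Since $e_0-e_1$ and $B-B^*$ are $O(\delta)$, the same identities give
$$\Big(\frac{c_0}{c_1}\Big)^2=\frac{\sigma_+^2s_-^2}{\sigma_-^2s_+^2}=1+O(\delta).$$
The numbers $c_0,c_1$ have opposite signs and differ by $O(\delta)$. Hence $c_0+c_1=O(\delta^2)$. This sum is an even function of $\delta$, so it equals $2c_0(0,\lambda)+O(\delta^2)$. As $\partial_\lambda c_0\ne0$, we conclude that $\lambda-\lambda_*=O(\delta^2)$.

**Step 4: the obstruction.** In Case II, the vanishing of the projections on the second channel gives
$$\langle A_0w_0,f_0\rangle=\langle A_1w_1,f_0\rangle=0,\qquad\langle g,w_0\rangle=\langle g,w_1\rangle=0 .$$
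Subtract within each pair, divide by $2\delta$, and pass to the limit. Using $\mathcal Ae=0$, we get
$$\alpha_0\langle\dot A_0w,e\rangle=0,\qquad\alpha_1\langle\mathcal Be,\dot w_0\rangle=0 .$$
Now (5.2) gives $\Phi=0$. ∎

Case I completes the proofs of Theorems 1(c) and 2(c).

## 6. The counterexample: proof of Theorem 3

We need an obstacle in Case II with $\Phi\ne0$. We first find such a slit, and then thicken it. Throughout this section, cell eigenvalues are taken at $\delta=0$.

### 6.1 A family of obstacles

For $\ell<\frac12$, $s\ge0$ and small $\gamma$, consider the closed obstacles
$$D(s,\eta,\kappa)=\Big\{|x|\le\ell,\ \ |y-\eta-\kappa x^2|\le s(1+\gamma x^2)\sqrt{\ell^2-x^2}\Big\}.$$
For $s=0$ this is a slit, independent of $\gamma$. For $s>0$ it is the image of a disc under an analytic diffeomorphism. If $\gamma$ is small enough, the boundary of $D(s,0,0)$ has positive curvature for every $s>0$.

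When $\eta=\kappa=0$, let $\rho_j^{IJ}$ be the eigenvalues of the quarter cell $(0,\frac12)^2\setminus K_0$. Here $I$ and $J$ are the conditions at $x=0$ and $x=\frac12$, and the horizontal sides are Neumann away from the obstacle.

Take $s=\eta=\kappa=0$ and let $\ell\uparrow\frac12$. The form domains decrease to those for a Dirichlet condition on the whole centre line. By Rellich's theorem, the eigenvalues increase to the corresponding explicit values:
$$\lambda_2^{NN}\to\pi^2,\quad\lambda_*\to\tfrac54\pi^2,\quad\lambda_3^{NN}\to2\pi^2,\quad\rho_1^{ND}\to2\pi^2,\quad\rho_2^{NN}\to5\pi^2 .$$
Positivity of the ground state gives $\lambda_*<\frac54\pi^2$. So we can fix $\ell$ such that
$$\lambda_2^{NN}<12<\lambda_*<\tfrac54\pi^2<\lambda_3^{NN},\qquad\rho_1^{ND}<\rho_2^{NN}.\tag{6.1}$$

We need two facts about dependence on the parameters.

*Analyticity in $(\eta,\kappa)$.* For fixed $s$, the obstacle is the image of $D(s,0,0)$ under $(x,y)\mapsto(x,y+(\eta+\kappa x^2)\zeta(x,y))$. Here $\zeta$ is a fixed cutoff supported inside the square and equal to 1 near the obstacle. So $Q$ is analytic in these parameters. In Case II, so are $\lambda_*$, $e$, $w$ and $\Phi$, because the relevant eigenvalues are simple.

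*Continuity as $s\downarrow0$.* The form domains increase to a dense subspace of the form domain for the slit, so the eigenvalues converge. For $\lambda$ near $\lambda_*$, the solution $P^s\mathbf f$ is the Galerkin approximation to $P^0\mathbf f$ in a coercive problem. Only the part $\chi P^0\mathbf f$ has to be approximated. By the Caccioppoli inequality, this part ranges over a relatively compact set when $\|\mathbf f\|\le1$. Céa's lemma therefore gives $P^s\to P^0$ in operator norm, locally uniformly in $\lambda$. By (5.1), $Q$ and $\dot Q$ converge in norm, and hence $\Phi$ converges.

In particular, the first chain in (6.1) holds for all small $s\ge0$, $\eta$ and $\kappa$. The last inequality holds for small $s$ when $\eta=\kappa=0$.

### 6.2 Off-centre slits

**Lemma 8.** If $\eta$ is small and irrational, then $\Phi(0,\eta,0)\neq0$.

*Proof.* Near a tip of the slit, use polar coordinates with $\theta\in(0,2\pi)$ measured from the slit. Every $H^1$ solution has a Bessel expansion
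$$u=\sum_{j\ge1}u_jJ_{j/2}(\sqrt{\lambda_*}\,r)\sin\frac{j\theta}2=\tau(u)\,r^{1/2}\sin\frac\theta2+O(r).$$
Write $\tau_L$ and $\tau_R$ for the coefficient at the left and right tips. If $u>0$ near a tip, integration against $\sin\frac\theta2$ shows that $\tau(u)>0$. If $\tau(u)=0$, then $u$ is $H^2$ in the slit disc around that tip.

The vector field $(u_x^2-u_y^2+\lambda_*u^2,\ 2u_xu_y)$ is divergence free. It is tangent to the walls and to the slit. Its outward fluxes through shrinking circles around the right and left tips tend to $\frac\pi2\tau_R^2$ and $-\frac\pi2\tau_L^2$. So (5.1) becomes
$$\langle\dot Q\mathbf f,\mathbf h\rangle=\frac\pi2\big(\tau_R(u)\tau_R(v)-\tau_L(u)\tau_L(v)\big).\tag{6.2}$$

Suppose $\Phi=0$, and let $v=P(w,0)$. Apply (6.2) to $\phi=P(e,0)$, paired first with $v$ and then with $v^*=P(0,w)$. This gives
$$\tau_R(\phi)\tau_R(v)=\tau_L(\phi)\tau_L(v),\qquad\tau_R(\phi)\tau_L(v)=\tau_L(\phi)\tau_R(v).$$
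The proof of (4.1) applies to the slit, and gives $\tau_L(\phi)>\tau_R(\phi)>0$. Hence $\tau_L(v)=\tau_R(v)=0$.

Let $\Psi$ be the Bloch wave with traces $e^{in\vartheta}w$, where $\cos\vartheta=c_*$. In each cell it is a combination of $v$ and $v^*$, so all its tip coefficients vanish. Therefore $\Psi_x$ is also an $H^1_{\rm loc}$ solution, with the same boundary conditions and the same multiplier.

Such solutions correspond to $\ker(\mathcal A-c_*\mathcal B)=\mathbb Cw$. Thus $\Psi_x=z\Psi$ for a constant $z$, and $\Psi=e^{zx}h(y)$. Between two slits, the equation shows that $h$ is a nonzero multiple of $\cos j\pi(y+\frac12)$ for some integer $j$. On a slit, $h(\eta)=0$. This is impossible for irrational $\eta$. ∎

### 6.3 Thickening the slit

For $s>0$, the centroid of $D(s,\eta,\kappa)$ is the origin exactly when $\eta=-m_\gamma\kappa$, where
$$m_\gamma=\frac{\int_{-\ell}^\ell x^2(1+\gamma x^2)\sqrt{\ell^2-x^2}\,dx}{\int_{-\ell}^\ell(1+\gamma x^2)\sqrt{\ell^2-x^2}\,dx}.$$
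By the Cauchy–Schwarz inequality, $m_\gamma$ is strictly increasing in $\gamma$.

By Lemma 8, the analytic function $\Phi(0,\cdot,\cdot)$ is not identically zero. Its lowest-order homogeneous term shows that it vanishes identically on at most finitely many lines through the origin. Fix a small $\gamma$ for which $\eta=-m_\gamma\kappa$ is not one of these lines.

Choose a small $\kappa_0$ with $\Phi(0,-m_\gamma\kappa_0,\kappa_0)\ne0$. By continuity, fix a small $s>0$ with $\Phi(s,-m_\gamma\kappa_0,\kappa_0)\neq0$. Let $D_\kappa$ be the interior of $D(s,-m_\gamma\kappa,\kappa)$.

Along this family, $\Phi$ is analytic in $\kappa$ and not identically zero. So $\Phi\ne0$ for all sufficiently small $\kappa\ne0$, and Proposition 7 proves (b). For small $\kappa$, the obstacle $D_\kappa$ is strictly convex.

For $\kappa=0$, Theorem 2(c) gives an interface eigenvalue. The second channel of Section 5 puts a fixed neighbourhood of $\lambda_*$ in the spectrum of the periodic media for all small $\delta$. By Weyl's criterion, this neighbourhood lies in the essential spectrum of $H_\delta$. This proves (a).

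### 6.4 The remaining hypotheses of [1]

*Geometry and $t_*$.* The obstacle is symmetric, convex and contains the origin. Theorem 2(a) gives $t_*\ne0$.

*Singular values.* In the units of [1], the Dirac energy is $4\lambda_*\in(48,5\pi^2)$. This interval contains none of the numbers $(2j+1)\pi$ excluded there. It also contains no antiperiodic eigenvalue of the empty guide.

*No eigenvalue of $H_0$ at $\lambda_*$.* In the basis $e,w^{(i)}$, the recurrence (2.4) splits into scalar recurrences with constant coefficients. None has a nonzero solution in $\ell^2(\mathbb Z)$.

*Simplicity of the first band.* Let $\mu_j(\vartheta)$ be the bands of the 1-periodic guide, with multiplier $e^{i\vartheta}$. First take $\kappa=0$. Dirichlet–Neumann bracketing on the period $|x|<\frac12$ gives
$$\mu_1^{\rm even}(\vartheta)\le\rho_1^{ND},\qquad\mu_2^{\rm even}(\vartheta)\ge\min(\rho_1^{DN},\rho_2^{NN}).$$
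In the quarter cell, the horizontal sections of the obstacle are intervals ending at $x=\frac12$. So the polarization argument of Section 4.1, now about $x=\frac14$, gives $\rho_1^{ND}<\rho_1^{DN}$. With (6.1), this yields $\mu_1^{\rm even}<\mu_2^{\rm even}$.

Also $\mu_1^{\rm even}\le\mu_1^{\rm odd}$ by min–max. Equality would give an eigenfunction with zero Cauchy data on a segment of the centre line, which is impossible.

Thus $\mu_1(\vartheta)$ is simple for every $\vartheta$. By compactness, this persists for small $\kappa$. Analytic perturbation theory then gives analyticity of the band and its eigenfunction.

*Positive slope.* We have $\mu_1(\frac\pi2)=\lambda_*$. Near $\vartheta=\frac\pi2$, the trace $f$ of the Bloch wave satisfies $(A_0(\mu_1)-\cos\vartheta\,B(\mu_1))f=0$. Differentiating and pairing with $e$ gives
$$\mu_1'(\tfrac\pi2)=\mathcal B[e]/\|\phi\|^2>0 .$$

All hypotheses of [1, Theorem 1.11] other than the no-fold condition therefore hold. ∎
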